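# Short proofs of deterministic approximate counting for dense hafnians, permanents and Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi recently gave deterministic fully polynomial-time approximation schemes for dense hafnians and permanents, and for Ising models with couplings $O(1/n)$. We give short, self-contained proofs of both theorems at full strength. For matchings, we Taylor-expand a contracting vertex-deletion recursion in the strength of the deletions. For the Ising model, we replace spins by real Gaussians and use a telescoping identity.

## 1. Results and background

An *$\varepsilon$-approximation* of $Q>0$ is a number in $[e^{-\varepsilon}Q,e^{\varepsilon}Q]$, where $0<\varepsilon<1$. We write $L$ for the encoding length of the input, including $\varepsilon$. The following are Theorems 1.1 and 1.2 of Yi [Y].

**Theorem 1.** *Fix $0<\gamma<1/2$ and $0<\theta\le1$. Let $A$ be a rational $n\times n$ matrix with entries in $\{0\}\cup[\theta,1]$ and at least $(1/2+\gamma)n$ nonzero entries in every row and column. A deterministic algorithm using $(n/\varepsilon)^{O_{\gamma,\theta}(1)}\operatorname{poly}(L)$ bit operations computes an $\varepsilon$-approximation of*

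*(a) $\operatorname{haf}(A)$, if $n$ is even and $A$ is symmetric with zero diagonal;*

*(b) $\operatorname{per}(A)$.*

**Theorem 2.** *Fix $\beta>0$ and $0<\kappa\le1$. Let $J$ be a real symmetric $n\times n$ matrix with zero diagonal, $|J_{ij}|\le\beta/n$ and $\lambda_{\max}(J)\le1-\kappa$. Put $Z(J)=\sum_{\sigma\in\{\pm1\}^n}e^{\sigma^{\mathsf T}J\sigma/2}$. Then*
$$Z(J)=2^n\det(I-J)^{-1/2}\,e^{O_{\beta,\kappa}(1/n)},\qquad \left|\tfrac12\log\det(I-J)\right|\le\frac{\beta^2}{4\kappa}.$$
*For rational $J$, a deterministic algorithm computes an $\varepsilon$-approximation of $Z(J)$ in $(n/\varepsilon)^{O_{\beta,\kappa}(1)}\operatorname{poly}(L)$ bit operations.*

**Previous results.** Randomized schemes for dense graphs and for all nonnegative permanents are classical [JS, JSV]. Deterministic quasipolynomial algorithms were known for matrices with entries in $[\theta,1]$ [Ba] and for weakly coupled Ising models [BB]. Recent deterministic algorithms for arbitrary nonnegative permanents give much coarser factors [DJ, KLM]. Yin and Zhang [YZ] give polynomial-time schemes for several spin systems of unbounded degree, and a quasipolynomial one for the monomer–dimer model.

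To my knowledge, Yi's are the only previous proofs of Theorems 1 and 2. Both rest on a truncation theorem for products over complex Gaussian coordinates, whose hardest step is a large-deviation bound for large supports. Yi's proof of Theorem 1 also uses maximum-entropy scaling and its numerical computation, spectral gap estimates, an inverse-Gamma integral with localization and quadrature, and a separate bipartite normalization.

**What is new.** The contribution is the proofs.

- Theorem 1 is proved by a different algorithm that needs none of those steps and treats (a) and (b) together. Ratios of matching counts obey a contracting recursion, so depth $D=O(\log(n/\varepsilon))$ suffices, but unrolling it costs $n^{O(D)}$. We instead give each deleted vertex the weight $1-t$. The output is then holomorphic and bounded for $|t|$ up to order $n/D$, so a very short Taylor series recovers its value at $t=1$.
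- For Theorem 2 we use the same truncated sum as Yi, but write its remainder exactly as a sum over sets of one size. This removes both the large-support analysis and the complex Gaussian vectors.

Yi's general truncation theorem, spectral criteria and entropy formula are separate statements. We neither use nor reprove them.

**Borrowed ideas.** Contracting recursions for counting go back to [We, BGKNT], and comparing two row expansions is the basis of Barvinok's induction [Ba]. Lemma 3 is the short augmenting path argument of [Br, JS]. Lemma 4 uses the standard monotone potential of Sinkhorn's iteration [Si, LSW]. Lemma 5 combines Doeblin's overlap argument with a passage from real to complex contraction, as in [PR]. Expansions around mean-field solutions also appear in [SZ, YZ], and the Gaussian replacement is Lindeberg's [Li]. From [Y] we take the dilation trick in Lemma 8 and the balance between an error $(R/n)^{\Omega(R)}$ and a cost $(n/R)^{O(R)}$, with brute force for exponentially small $\varepsilon$.

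Besides elementary analysis, we use one consequence of the theorems of Dirac and Hall: a graph of even order $k$, or a bipartite graph with both sides of size $k$, has a perfect matching if its minimum degree is at least $k/2$. Constants depend only on $\gamma,\theta$ in Sections 2–4, and only on $\beta,\kappa$ in Section 5.

## 2. A contracting recursion for ratios

Let $G$ be the weighted graph of $A$, with vertex set $V=V_0\cup V_1$. In case (a), $V_0=V_1=[n]$. In case (b), $V_0$ and $V_1$ are the disjoint sets of rows and columns. Write $a_{uv}=a_{vu}$ for the weights, which are zero on non-edges, and put $V_d=V_{d\bmod2}$. Each vertex of $V_{d+1}$ has at least $(1/2+\gamma)n$ neighbours, all in $V_d$. Hence any two vertices of $V_{d+1}$ have at least $2\gamma n$ common neighbours.

Let $H(S)$ be the total weight of the perfect matchings of $G-S$. We want $H(\varnothing)$. Call $S$ a *$d$-set* if $|S|$ is odd in case (a), or if $|S\cap V_{d+1}|=|S\cap V_d|+1$ in case (b). Deleting a $d$-set and one more vertex of $V_d$ leaves a graph of even order in case (a), and one with equal sides in case (b).

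**Lemma 3.** *If $S$ is a $d$-set, $|S|+3\le\gamma n$ and $u,v\in V_d\setminus S$, then*
$$0<H(S+u)\le H(S+v)/(\gamma\theta^2).$$

*Proof.* The graph $G-S-u$ has minimum degree at least $n/2$, so $H(S+u)>0$.

Let $u\ne v$. Take a perfect matching of $G-S-u$, and write $w'$ for the partner of $w$. Consider the matched vertices $w\in V_{d+1}\setminus\{v,v'\}$ for which $uw$ and $v'w'$ are edges. There are at least
$$n-(|S|+3)-2(1/2-\gamma)n\ge\gamma n$$
of them. For each one, replacing $vv',ww'$ by $uw,v'w'$ gives a perfect matching of $G-S-v$ of at least $\theta^2$ times the weight. The new matching and $v'$ determine the old matching and $w$. Thus $\gamma n\,\theta^2H(S+u)\le nH(S+v)$. ∎

Let $S$ be a $(d+1)$-set with $|S|+3\le\gamma n$, and let $u,v\in V_{d+1}\setminus S$ be distinct. Then $S'=S+u+v$ is a $d$-set. Expanding $H(S+u)$ according to the partner of $v$, and $H(S+v)$ according to the partner of $u$, gives
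$$\frac{H(S+u)}{H(S+v)}=\frac{\sum_{w\in V_d\setminus S'}a_{vw}H(S'+w)}{\sum_{w\in V_d\setminus S'}a_{uw}H(S'+w)}.\tag{1}$$

If we ignore the deletions, (1) becomes Sinkhorn's iteration on vectors $y^d\in\mathbb R^{V_d}$:
$$y^0=\mathbf 1,\qquad y^{d+1}_u=\frac{n}{\sum_{w\in V_d}a_{uw}y^d_w}.$$
These vectors are used only in the analysis. Put $M=(2/\theta)^{1/(2\gamma)}$.

**Lemma 4.** *Every entry of every $y^d$ lies in $[1/M,M]$.*

*Proof.* We have
$$\sum_u \frac{y^d_u}{y^{d+2}_u}=\frac1n\sum_{u,w}y^d_u\,a_{uw}\,y^{d+1}_w=n,$$
so $\prod_uy^{d+2}_u\ge\prod_uy^d_u$ by AM–GM. Since $y^0,y^1\ge\mathbf 1$, we get $\prod_uy^d_u\ge1$ for all $d$.

Suppose inductively that all entries of $y^d$ are at most $M$. Let $u\in V_{d+1}$ have degree $k$, so that $k\ge n/2$ and $n-k\le(1-2\gamma)k$. The product of $y^d_w$ over the neighbours of $u$ is at least $M^{-(n-k)}\ge M^{(2\gamma-1)k}$. By AM–GM again,
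$$nM\ \ge\ \sum_wa_{uw}y^d_w\ \ge\ \frac{\theta n}{2}M^{2\gamma-1}=\frac nM.\qquad∎$$

Put $K=1+2\log M$. Since $1/(\gamma\theta^2)\le(2/\theta)^{1/\gamma}=M^2$, the ratios $H(S+u)/H(S+v)$ in Lemma 3 lie in $[e^{-K},e^K]$.

We now express (1) in terms of ratios alone. For vectors $p,q$ of length $n$ and an antisymmetric $n\times n$ matrix $\xi$, let
$$F(p,q,\xi)=\sum_w\frac{p_w}{Q_w},\qquad Q_w=\sum_xq_xe^{\xi_{xw}}.$$
Write $\|\xi\|_\infty=\max|\xi_{xw}|$. Call $(p,q,\xi)$ *tame* if

- $p,q\in[0,1]^n$, and $\min(p_w,q_w)\ge\theta$ for at least $\gamma n$ indices $w$;
- $\xi$ is real and antisymmetric, and $\|\xi\|_\infty\le K$.

For a tame triple and positive numbers $h_w$,
$$F(p,q,\xi)=\frac{\sum_wp_wh_w}{\sum_wq_wh_w}\qquad\text{if }\ \xi_{xw}=\log\frac{h_x}{h_w}\ \text{ whenever }q_xp_w\ne0.\tag{2}$$

**Lemma 5.** *There are constants $\delta,\eta_0\in(0,1/2]$ with the following property. Let $(p,q,\xi)$ be tame and $0\le\eta\le\eta_0$. Let $p',q',\xi'$ be complex, with $\xi'$ antisymmetric and*
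$$\|p'-p\|_1\le\eta^2n,\qquad\|q'-q\|_1\le\eta^2n,\qquad\|\xi'-\xi\|_\infty\le\eta.$$
*Then the denominators in $F(p',q',\xi')$ have modulus $\Theta(n)$, its value has positive real part, and*
$$|\log F(p',q',\xi')-\log F(p,q,\xi)|\le(1-\delta)\eta.$$

*Proof.* Write $F$ and $F'$ for the two values, and put $\zeta=\xi'-\xi$. Tameness gives $Q_w=\Theta(n)$ and $F=\Theta(1)$. The perturbed denominators are
$$Q'_w=Q_w+\sum_xq_xe^{\xi_{xw}}\zeta_{xw}+O(\eta^2n)=Q_w(1+O(\eta)).$$
For small $\eta_0$ we may invert, multiply by $p'_w$ and sum over $w$. This gives
$$\frac{F'}F=1-\sum_{x,w}\pi_{xw}\zeta_{xw}+O(\eta^2),\qquad\text{where}\quad\pi_{xw}=\frac{p_wq_xe^{\xi_{xw}}}{F\,Q_w^2}.$$

The numbers $\pi_{xw}$ are nonnegative and sum to $1$. Let $X=\{w:\min(p_w,q_w)\ge\theta\}$. On $X\times X$ we have $\pi_{xw}\ge c_1/n^2$ for a constant $c_1>0$. By antisymmetry, $\zeta$ sums to zero over $X\times X$, so subtracting $c_1/n^2$ from $\pi$ there does not change $\sum\pi_{xw}\zeta_{xw}$. With $2\delta=c_1\gamma^2$, it follows that
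$$\Big|\sum_{x,w}\pi_{xw}\zeta_{xw}\Big|\le(1-2\delta)\eta.$$
Hence $|\log(F'/F)|\le(1-2\delta)\eta+O(\eta^2)\le(1-\delta)\eta$ if $\eta_0$ is small enough. ∎

If $(p,q,\xi)$ and $(p,q,\xi')$ are both tame, so is every triple on the segment between them. Cutting the segment into pieces of length at most $\eta_0$ gives
$$|\log F(p,q,\xi')-\log F(p,q,\xi)|\le(1-\delta)\|\xi'-\xi\|_\infty.\tag{3}$$

## 3. Deleting vertices with a complex strength

Fix a rational $0<\eta\le\eta_0$ with $c:=\eta^2\le\gamma/2$, and assume $cn\ge3$. Then Lemma 3 and (1) apply whenever $|S|\le cn$.

We replace the deleted set by a vector $z\in\mathbb C^V$, and let each new deletion add $t\in\mathbb C$ to one coordinate. Order the vertices, and let $\mathbf e_u$ denote the coordinate vectors. Define antisymmetric matrices $\xi^d(z,t)$, indexed by $V_d$, as follows. Put $\xi^0=0$. For $u<v$ in $V_{d+1}$, put
$$\xi^{d+1}_{uv}(z,t)=\log F\big(p,q,\xi^d(z',t)\big),\tag{4}$$
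where
$$z'=z+t(\mathbf e_u+\mathbf e_v),\qquad p_w=a_{vw}(1-z'_w),\qquad q_w=a_{uw}(1-z'_w)\qquad(w\in V_d).$$
Let $\Omega_d=\{(z,t):\|z\|_1+2d|t|<cn\}$.

**Proposition 6.**

*(i) The matrix $\xi^d$ is well defined and holomorphic on $\Omega_d$, and real at real points. On $\Omega_d$ it satisfies $|\xi^d_{uv}-\log(y^d_u/y^d_v)|\le\eta$, and hence $\|\xi^d\|_\infty\le K$.*

*(ii) If $S$ is a $d$-set, $|S|+2d<cn$ and $u,v\in V_d\setminus S$, then*
$$\left|\xi^d_{uv}(\mathbf 1_S,1)-\log\frac{H(S+u)}{H(S+v)}\right|\le K(1-\delta)^d.$$

*Proof.* For $d=0$, part (i) is trivial and part (ii) follows from Lemma 3. We pass from $d$ to $d+1$. By antisymmetry we may assume $u<v$.

(i) If $(z,t)\in\Omega_{d+1}$, then $(z',t)\in\Omega_d$. Consider the triple
$$\big((a_{vw})_w,\ (a_{uw})_w,\ (\log(y^d_x/y^d_w))_{x,w}\big).$$
It is tame by Lemma 4, and by (2) its $F$-value is $y^{d+1}_u/y^{d+1}_v$. The vectors in (4) differ from its vectors by at most $\|z'\|_1<\eta^2n$ in $\ell^1$. By induction, the matrix in (4) differs from its matrix by at most $\eta$ in each entry. Lemma 5 now gives (i).

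(ii) At $(z,t)=(\mathbf 1_S,1)$ we have $z'=\mathbf 1_{S'}$, where $S'=S+u+v$. So $p$ and $q$ vanish on $S'$, and both are at least $\theta$ on at least $2\gamma n-|S'|\ge\gamma n$ common indices.

Let $\xi=\xi^d(\mathbf 1_{S'},1)$. Form $\xi^*$ from $\xi$ by replacing each entry with $x,w\notin S'$ by $\log\big(H(S'+x)/H(S'+w)\big)$. Both $(p,q,\xi)$ and $(p,q,\xi^*)$ are tame, by (i) and Lemma 3. By induction, $\|\xi-\xi^*\|_\infty\le K(1-\delta)^d$. By (1) and (2), $F(p,q,\xi^*)=H(S+u)/H(S+v)$. Now apply (3). ∎

## 4. Proof of Theorem 1

For a large integer constant $C_0$, put
$$D=2C_0\lceil\log_2(n/\varepsilon)\rceil,\qquad\rho=\frac{cn}{3D}.$$
It suffices to use $2^{O(D)}\operatorname{poly}(L)$ bit operations. If $\rho<2$, then $n=O(D)$, and we compute all $H(S)$ exactly by dynamic programming over subsets. So assume $\rho\ge2$, that is, $cn\ge6D$.

**Step 1: reduction to ratios.** Suppose that, for $s\in V_1$ and $u,v\in V_0\setminus\{s\}$, we can compute
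$$H(\{s,u\})/H(\{s,v\})\tag{5}$$
with relative error $O((1-\delta)^D)$. Since $H(\varnothing)=\sum_ua_{su}H(\{s,u\})$ has nonnegative terms, we then obtain
$$1+(1-a_{sv})\frac{H(\{s,v\})}{H(\varnothing)}$$
with relative error of the same order. This is the factor by which $H(\varnothing)$ grows when the weight of $sv$ is raised to $1$.

Raising a weight to $1$ preserves the hypotheses. After at most $n^2$ such changes we reach $K_n$ or $K_{n,n}$, where the count is $(n-1)!!$ or $n!$. Dividing this count by the estimated factors gives the original $H(\varnothing)$ within a factor $\exp(O(n^2(1-\delta)^D))$. For large $C_0$ this is an $\varepsilon$-approximation.

**Step 2: a short Taylor polynomial.** Write $r^d_{uv}=\exp\xi^d_{uv}$, and let
$$\varphi(t)=r^D_{uv}(t\mathbf e_s,t).$$
Since $(2D+1)\rho<cn$, Proposition 6(i) shows that $\varphi$ is holomorphic, with $|\varphi|\le e^K$, on $|t|\le\rho$. Since $D$ is even, $\{s\}$ is a $D$-set. So by Proposition 6(ii), $\varphi(1)$ equals (5) up to relative error $O((1-\delta)^D)$.

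Let $R$ be the largest integer with $\rho^R\le2^D$; note that $R\le D$. By Cauchy's estimate, the Taylor polynomial of $\varphi$ of degree $R$ about $0$ has error at $t=1$ at most
$$e^K\sum_{k>R}\rho^{-k}\le2e^K2^{-D}.$$
This is accurate enough, because $\varphi(1)\ge e^{-K}$ and $\delta\le1/2$.

**Step 3: computing it.** We work with power series in the $N=|V|+1$ variables $(z,t)$, discarding all terms of total degree above $R$. The number of monomials kept is at most
$$\sum_{\alpha\in\mathbb Z_{\ge0}^N}\rho^{R-|\alpha|}=\rho^R(1-1/\rho)^{-N}\le2^De^{2N/\rho}=2^{O(D)},\tag{6}$$
because $N/\rho=O(D)$.

By (4) and $r_{vu}=1/r_{uv}$, the matrix $r^{d+1}$ is obtained from $r^d$ by $O(n^4)$ operations. Each is a sum, a product, the reciprocal of a series with nonzero constant term, or a substitution $z\mapsto z+t(\mathbf e_u+\mathbf e_v)$. The substitution is linear in $(z,t)$, so it preserves total degree. Thus all four operations are well defined on truncated series.

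By (6), each operation takes $2^{O(D)}$ arithmetic steps. For a reciprocal, factor out the constant term and use $(1-g)^{-1}=\sum_{j\le R}g^j$. We therefore obtain the truncated series of $r^D_{uv}$ in $2^{O(D)}$ arithmetic steps. Its value at $(z,t)=(\mathbf e_s,1)$ is the number required in Step 2.

**Step 4: rounding.** Let $\|f\|$ be the sum of the absolute values of the coefficients of a truncated series. This norm is submultiplicative.

The polydisc $|z_w|,|t|\le c/3$ lies in $\Omega_D$, since $|V|+2D<3n$. By Proposition 6(i) and the denominator bound in Lemma 5, every function arising in Step 3 is holomorphic and $O(n)$ on this polydisc. By Cauchy's estimates and (6), its truncated series has norm $2^{O(D)}$.

A substitution multiplies norms by at most $2^R$. Also, by the geometric series,
$$\|1/g-1/f\|\le2\|1/f\|^2\|g-f\|\qquad\text{whenever }\ \|1/f\|\,\|g-f\|\le\tfrac12.$$
So there is $B=2^{O(D)}$ such that each operation turns input errors of norm at most $\omega\le1/B$ into an output error of norm at most $B\omega$.

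There are $O(Dn^4)$ operations. Rounding the weights, and the result of each operation, to $O(D^2n^4)$ binary places therefore keeps the final error below $2^{-D}$. The total cost is $2^{O(D)}\operatorname{poly}(L)$ bit operations. ∎

## 5. Proof of Theorem 2

For $T\subseteq[n]$, let $\mathbb E_T$ denote expectation over $x\in\mathbb R^n$ with independent coordinates, which are uniform signs on $T$ and standard Gaussians off $T$. Put
$$f(T)=\mathbb E_T\,e^{x^{\mathsf T}Jx/2}.$$
Then $f([n])=2^{-n}Z(J)$ and $f(\varnothing)=\det(I-J)^{-1/2}$. The Frobenius norm of $J$ satisfies $\|J\|_{\mathrm F}\le\beta$.

**Lemma 7.** *Let $B$ be real symmetric with zero diagonal and $\lambda_{\max}(B)\le1-\mu$, where $0<\mu\le1$. For every $T$,*
$$1\le\mathbb E_T\,e^{x^{\mathsf T}Bx/2}\le\det(I-B)^{-1/2}\le e^{\|B\|_{\mathrm F}^2/(4\mu)}.$$

*Proof.* The first inequality is Jensen's. The exponent is affine in each single coordinate, and $\cosh h\le e^{h^2/2}$. So replacing a sign by a Gaussian can only increase the expectation, which gives the second inequality. For the third, sum
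$$-\log(1-\lambda)-\lambda=\int_0^\lambda\frac{u\,du}{1-u}\le\frac{\lambda^2}{2\mu}$$
over the eigenvalues of $B$, and use $\operatorname{tr}B=0$. ∎

Taking $B=J$ proves the determinant bound in Theorem 2. For disjoint $S,U\subseteq[n]$, define
$$\Delta_Sf(U)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f(T\cup U).$$

**Lemma 8.** *There is a constant $C$ such that $|\Delta_Sf(U)|\le(Cs/n)^{2s}$ whenever $s=|S|\ge1$.*

*Proof.* For $\zeta\in\mathbb C$, form $J_\zeta$ from $J$ by multiplying the rows in $S$, and then the columns in $S$, by $\zeta$. Let
$$g(\zeta)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,\mathbb E_{T\cup U}\,e^{x^{\mathsf T}J_\zeta x/2},$$
so that $g(1)=\Delta_Sf(U)$.

Choose a constant $b>0$ with $\beta^2(2b+b^2)\le\kappa^2/4$, and put $\tau=\sqrt{bn/s}$. For $|\zeta|\le\tau$,
$$\|J_\zeta-J_0\|_{\mathrm F}^2\le\frac{\beta^2}{n^2}\,(2sn\tau^2+s^2\tau^4)\le\frac{\kappa^2}4.$$
The matrix $J_0$ is a principal submatrix of $J$ padded with zeros, so $\lambda_{\max}(J_0)\le1-\kappa$. Hence $B=\operatorname{Re}J_\zeta$ has zero diagonal, $\lambda_{\max}(B)\le1-\kappa/2$ and $\|B\|_{\mathrm F}\le\beta+1$. Lemma 7 gives
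$$|g(\zeta)|\le2^sC_1,\qquad C_1=e^{(\beta+1)^2/(2\kappa)}.$$
On this disc the integrand is dominated by the integrable function $e^{(1-\kappa/2)\|x\|_2^2/2}$. So $g$ is holomorphic inside the disc and can be differentiated under the expectations.

At $\zeta=0$, the $k$th derivative of the integrand is a homogeneous polynomial of degree $k$ in $(x_i)_{i\in S}$, with coefficients depending on the other coordinates. The alternating sum integrates each $x_i$, $i\in S$, against the difference of the sign law and the Gaussian law. This difference annihilates $1,x_i,x_i^2,x_i^3$. If $k<4s$, every monomial has some exponent at most $3$. So $g$ vanishes to order at least $4s$ at $0$.

If $\tau>1$, the Schwarz lemma gives
$$|g(1)|\le2^sC_1\tau^{-4s}=2^sC_1\Big(\frac s{bn}\Big)^{2s}.$$
If $\tau\le1$, the same bound follows directly from Lemma 7 with $B=J$. ∎

**The remainder.** Let $U_S=\{i\in[n]:i>\max S\}$, with $U_\varnothing=[n]$. Removing the elements of $U_S$ in increasing order gives the telescoping identity
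$$\Delta_Sf(U_S)=\Delta_Sf(\varnothing)+\sum_{i\in U_S}\Delta_{S+i}f(U_{S+i}).$$
Starting from $S=\varnothing$ and iterating $R$ times, we obtain
$$f([n])=\sum_{|S|<R}\Delta_Sf(\varnothing)+\sum_{|S|=R}\Delta_Sf(U_S).$$
By Lemma 8 and $\binom nR\le(en/R)^R$, there is an integer constant $C_2\ge1$ such that
$$\Big|f([n])-\sum_{|S|<R}\Delta_Sf(\varnothing)\Big|\le\Big(\frac{C_2R}n\Big)^R\qquad(1\le R\le n).\tag{7}$$
For $R=1$ this reads $|f([n])-f(\varnothing)|\le C_2/n$. Both numbers are at least $1$, so their logarithms also differ by at most $C_2/n$. This is the asymptotic formula in Theorem 2.

**The algorithm.** Put $W=[n]\setminus T$. Integrating out the Gaussian coordinates gives
$$f(T)=\sum_{\sigma\in\{\pm1\}^T}\frac{\exp\Big(\tfrac12\sigma^{\mathsf T}\big(J_{TT}+J_{TW}(I-J_{WW})^{-1}J_{WT}\big)\sigma\Big)}{2^{|T|}\sqrt{\det(I-J_{WW})}}.\tag{8}$$
The exponents and determinants are rational and can be computed exactly in polynomial time. Each summand is positive, and is $O(1)$ by Lemma 7. So it can be evaluated to $k$ binary places in $\operatorname{poly}(L+k)$ bit operations.

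Let $D=\lceil\log_2(8/\varepsilon)\rceil$ and $\rho=n/(C_2D)$. If $\rho<2$, we use (8) with $T=[n]$, which has $2^n=2^{O(D)}$ summands.

Otherwise, let $R$ be the least integer with $\rho^R\ge2^D$. Then $1\le R\le D\le n$, so the error in (7) is at most $\rho^{-R}\le2^{-D}$. Expanded by (8), the truncated sum in (7) has
$$\sum_{|S|<R}3^{|S|}\le\rho^{R-1}(1+3/\rho)^n\le2^De^{3C_2D}$$
signed summands.

In either case, evaluating each summand to $O(D)$ binary places gives $f([n])$ with additive error at most $2^{1-D}\le\varepsilon/4$. Since $f([n])\ge1$, multiplying by $2^n$ gives an $\varepsilon$-approximation of $Z(J)$. The cost is $2^{O(D)}\operatorname{poly}(L)$ bit operations. ∎
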